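\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Example}{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mg}{\overline{\mathcal{M}}_g}
\newcommand{\prym}{\overline{\mathit{Pr}}_g}
\newcommand{\sU}{\mathscr{U}}
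\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Embedding the moduli of Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}\textbf{Abstract}\end{center}
Ballico, Casagrande and Fontanari constructed an injective morphism from the
moduli space of Prym curves to Caporaso's compactified Picard variety. We
prove that it is a closed immersion. Relatively to the stack of stable curves
this holds over $\Z$, and the image is the fixed scheme of duality. Over $\C$
the closed immersion extends to orthogonal and symplectic sheaves of every
rank. For the coarse moduli space of Prym curves in characteristic $p>0$, it
persists if $p>2g$, and it fails if $p=2$ or $p\le g-2$.

\medskip\noindent
\textsc{Mathematics Subject Classification (2020)}: 14H10, 14H40, 14H60, 14D23.
\end{small}

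\subsection*{Introduction}
On a smooth curve of genus $g$, the square roots of the trivial bundle form
the fixed scheme of the involution $L\mapsto L^{-1}$ of the Jacobian. This is
a closed subscheme of length $2^{2g}$, in every characteristic.

Both the square roots and the Jacobians have been compactified over the moduli
space of stable curves. Ballico, Casagrande and Fontanari introduced the
complex variety $\prym$ of Prym curves, whose non-trivial component is
Beauville's space $\overline R_g$ of admissible double covers. They proved
(\cite{BCF}, Theorem 6) that for $g\ge3$ and $t\ge10$ there is an injective
morphism
\[ f_t\colon\prym\longrightarrow\overline P_{2t(g-1),g} \]
to the compactified Picard variety of Caporaso \cite{Cap}. Fontanari
\cite{Fon} had obtained the same result for Cornalba's space $\overline S_g$
of spin curves \cite{Cor}. Later Caporaso, Casagrande and Cornalba \cite{CCC}
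took up the embedding problem for roots of any order $r$. They showed that for
$r\ge3$ the natural map is not even regular. For $r=2$ they recorded that it
is a bijection onto its image. To our knowledge, it has remained open whether
this bijection is an isomorphism. We show that it is, we find the equations of
the image, and we determine how far the result extends in rank and, up to a
factor of two, in the characteristic.

In Section~\ref{def} we regard Prym and spin curves as self-dual sheaves of
rank one, as Jarvis \cite{Jar} does for spin curves. We describe their
deformations by means of the local structure of compactified Jacobians, due to
Casalaina-Martin, Kass and Viviani \cite{CKV}.

Section~\ref{geo} contains the main result. For every family of stable curves
of genus $g\ge2$, over any base, the moduli space of self-dual sheaves of rank
one is the fixed scheme of duality on the compactified Picard variety
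(Theorem~\ref{main}). Characteristic $2$ is allowed. It follows that $f_t$ and
its spin analogue are closed immersions of coarse moduli spaces, in
characteristic $0$ and in characteristic $p>2g$ (Theorem~\ref{coarse}).

In Section~\ref{rank} we remove the restriction on the rank. Over $\C$, the
moduli spaces of the orthogonal and symplectic sheaves introduced by Faltings
\cite{Fal} embed in Pandharipande's compactification \cite{Pan} of the
universal moduli space of vector bundles (Theorem~\ref{higher}). For a smooth
curve this is a theorem of Serman \cite{Ser}, whose invariant theory we use.

Section~\ref{wild} shows that Theorem~\ref{coarse} needs a lower bound on $p$
which is linear in $g$. The coarse space of Prym curves does not embed if
$p=2$ or $p\le g-2$ (Theorem~\ref{fail}). The odd primes with $g-1\le p<2g$
are not settled here.

Throughout, $k$ denotes an algebraically closed field.

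\section{Prym curves and self-dual sheaves}\label{def}
{\bf \ref{def}.1. The objects.}
Fix integers $g\ge2$, $n\ge1$, $l$, and a sign $\varepsilon$. In \emph{rank
one}, meaning $n=1$ and $\varepsilon=1$, we work over $\Z$. Otherwise we work
over $\C$.

The slope of a pure one-dimensional sheaf $F$ on a stable curve $Z$ is
$\chi(F)/\sum_C\operatorname{rk}_C(F)\deg_C\omega_Z$, where $C$ runs over the
components of $Z$. Set
\[ DF=\mathcal{H}om(F,\omega_Z^{\otimes l}). \]
Since $Z$ is Gorenstein, $D$ is exact on pure sheaves and $DDF=F$. In families
it preserves flatness and commutes with base change. By Serre duality the
slopes of $F$ and $DF$ add up to $l-1$. So $D$ is a duality on the abelian
category of semistable sheaves of slope $(l-1)/2$.

\begin{Definition}
A \emph{self-dual sheaf} on $Z$ is a pair $(F,\beta)$, where $F$ is semistable
of slope $(l-1)/2$ and $\beta\colon F\to DF$ is an isomorphism with
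$D\beta=\varepsilon\beta$.
\end{Definition}

Let $\mg$ be the stack of stable curves. Let $\sU\to\mg$ be the stack of
semistable sheaves of slope $(l-1)/2$ having rank $n$ on every component.
Their degree is $nl(g-1)$. Let $\sQ$ be the stack of self-dual sheaves
$(F,\beta)$ with $F$ in $\sU$. The morphism $\sQ\to\sU$ is affine and of
finite type, because schemes of isomorphisms between flat families of sheaves
are.

\bigskip\noindent
{\bf \ref{def}.2. The moduli spaces.}
We use the following known facts.
\begin{enumerate}[(a)]
\item The stack $\sU$ has a relative good moduli space $\cU$, which is proper
and representable over $\mg$. The points of its fiber $\cU_Z$ are the
polystable sheaves on $Z$. See \cite{FPV}, Theorem A, in rank one, and
\cite{Sim}, Theorem 1.21, over $\C$.
\item Good moduli spaces commute with base change. A stack which is affine and
of finite type over $\sU$ has a relative good moduli space, affine and of
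finite type over $\cU$ \cite{Alp13}.
\item Let $\mathscr X\to X$ be a good moduli space of a noetherian stack, and
let $\m$ be the ideal of a closed point of $\mathscr X$. The completed local
ring of $X$ at its image is $\varprojlim\Gamma(\mathscr X,\OO/\m^j)$
(\cite{Alp12}, Theorem 1.1).
\item Let $\Spec A\to\mg$ be given, where $A$ is a discrete valuation ring
with uniformizer $\pi$. An object of $\sU$ over the fraction field extends to
$A$, after enlarging $A$. Moreover, let $\Gm$ act on
$Y=\Spec A[x,y]/(xy-\pi)$ with weights $1,-1$. Then every equivariant object
of $\sU$ over the complement of the origin extends to $Y$. Both properties
follow from the properness of $\cU$ (\cite{AHLH}, Theorems 5.4 and A.8). The
second is called S-completeness.
\end{enumerate}
By (b), $\sQ$ has a relative good moduli space $\cQ$, with an affine morphism
\[ f\colon\cQ\longrightarrow\cU \]
over $\mg$. The duality $D$ induces an involution $\iota$ of $\cU$ over $\mg$,
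and $f$ factors through the fixed scheme $\cU^\iota$.

Both $\cQ$ and $\cU$ are Deligne--Mumford stacks. Over a field $k$ we write
$Q$ and $U$ for their coarse spaces. Over $\C$, the space $U$ is
Pandharipande's $\overline U_g(nl(g-1),n)$, and for $n=1$ it is Caporaso's
$\overline P_{l(g-1),g}$ (\cite{Pan}, \S10).

The next lemma is standard for smooth curves (see \cite{Ser}, \S1).

\begin{Lemma}\label{points}
Let $Z$ be a stable curve over $k$. The closed points of $\sQ_Z$ are the pairs
$(F,\beta)$ with $F$ polystable, and such a pair is determined by $F$ up to
isomorphism. Hence $\cQ_Z\to\cU_Z$ is injective.
\end{Lemma}
\begin{proof}
Two forms on $F$ differ by a self-adjoint automorphism $u$. It has a square
root which is a polynomial in $u$: this is always true in characteristic $0$,
and in rank one $\End F$ is a product of copies of $k$. The square root is
self-adjoint, so it carries one form to the other. In particular the fiber of
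$\sQ_Z$ over a polystable sheaf has at most one point, which is then closed.

It remains to specialize any $(F,\beta)$ to a polystable pair. Take a stable
subsheaf $F_1\subset F$ of the same slope. The induced map $F_1\to DF_1$ is an
isomorphism or zero. In the first case $F$ is the orthogonal sum of $F_1$ and
$F_1^\perp$. In the second case the filtration $F_1\subset F_1^\perp\subset F$
is self-dual. Its Rees family specializes $(F,\beta)$ to the orthogonal sum of
$F_1\oplus DF_1$ and $F_1^\perp/F_1$. We conclude by induction on the number
of stable factors.
\end{proof}

For related properness results see \cite{Fal} and \cite{Bu}. The following
argument also covers characteristic $2$.

\begin{Lemma}\label{proper}
The morphism $\cQ\to\mg$ is proper, and $f$ is finite.
\end{Lemma}
\begin{proof}
The first morphism is separated and of finite type, so we check the existence
part of the valuative criterion. By (d), we may start with an object $F$ of
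$\sU$ over $A$ and a form $\beta$ on its generic fiber. Take $F$ on the open
set $\{x\ne0\}$ of $Y$ and $DF$ on $\{y\ne0\}$, and glue them by $\beta$. By
(d) the result extends to a family $\mathcal F$ over $Y$.

Let $\sigma$ exchange $x$ and $y$. Away from the origin, $\sigma^*D\mathcal F$
consists of the same two sheaves glued by $D\beta=\varepsilon\beta$. So the
scalars $1$ and $\varepsilon$ on the two charts define an isomorphism
$\mathcal F\to\sigma^*D\mathcal F$. It extends over the origin, because $Y$ is
a normal surface and the scheme of isomorphisms is affine over $Y$.

Now restrict to the locus $x=y$. It is the spectrum of the discrete valuation
ring $A[\sqrt\pi]$, and $\sigma$ is the identity on it. We get an extension
$F'$ of the generic fiber of $F$, and an isomorphism $F'\to DF'$ extending
$\pm\beta$. This isomorphism is $\varepsilon$-symmetric because it is so
generically. Thus $\cQ$ is proper, and the affine morphism $f$ is finite.
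\end{proof}

\noindent
{\bf \ref{def}.3. Deformations in rank one.}
Let $(I,\beta)$ be a polystable self-dual sheaf of rank one on a stable curve
$Z$ over $k$. Let $E$ be the set of nodes where $I$ is not locally free, and
let $\widetilde Z$ be the normalization of $Z$ at $E$. Then $I$ is the direct
image of a line bundle $L$ on $\widetilde Z$. Let $\Gamma$ be the graph whose
set of vertices $V$ is the set of connected components of $\widetilde Z$, and
whose set of edges is $E$. Choose an orientation of $\Gamma$. We have
$\End I=k^V$, so $\Aut I$ is the torus $T=\Gm^V$.

Let $\Lambda=k[[t_e,s_i]]$ be the universal deformation ring of $Z$. Here
$t_e$ smooths the node $e\in E$, and the $s_i$ are the remaining $3g-3-|E|$
coordinates. Denote by $\OO$ and $\OO'$ the completed local rings of
$\cU_\Lambda$ at $I$ and of $\cQ_\Lambda$ at $(I,\beta)$.

For each $v\in V$ choose a section $p_v$ of the universal curve through a
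smooth point of $Z$ lying on $v$, and trivialize $p_v^*\omega^{\otimes l}$. A
\emph{frame} of a sheaf is a trivialization along every $p_v$. Framed sheaves
$I'$ satisfying the open condition $\Hom(I',I'(-\sum p_v))=0$ have no
automorphisms. So they form an algebraic space $W$, and $[W/T]$ is an open
neighbourhood of $I$ in $\sU_\Lambda$. Dualizing sheaves and frames gives an
involution $\theta$ of $W$ over $\Lambda$, which conjugates the action of $T$
to its inverse.

The inverse image of $[W/T]$ in $\sQ_\Lambda$ is $[W^\theta/T[2]]$, where
$T[2]=\mu_2^V$. Indeed, the frames of norm one of a self-dual sheaf form a
$T[2]$-torsor, and each of them defines a point of $W^\theta$. Conversely, a
point of $W^\theta$ carries a unique framed isomorphism $I'\to DI'$, which is
symmetric by uniqueness.

Let $R$ be the completed local ring of $W$ at $I$, and let $\fa\subset R$ be
the ideal of $W^\theta$. By (c),
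\begin{equation}\label{rings}
\OO=R^T,\qquad \OO'=(R/\fa)^{T[2]}.
\end{equation}

\begin{Proposition}\label{local}
One can write $R=k[[x_e,y_e,u_j,s_i]]$, with $e\in E$ and
$1\le j\le h^1(\OO_{\widetilde Z})$, so that the following hold.
\begin{enumerate}[(i)]
\item The $u_j$ are $T$-invariant, the $x_e$ and $y_e$ are eigenvectors, and
$x^\lambda y^\mu$ is invariant if and only if
$\lambda-\mu\in H_1(\Gamma,\Z)$.
\item We have $\theta x_e=y_e$, and $x_ey_e$ is $t_e$ times a unit. In
particular $\fa=(x_e-y_e,\ u_j-\theta u_j)$.
\item The $\Lambda$-module $R/\fa$ is finite and free.
\item If $\operatorname{char}k\ne2$, we can take $x_ey_e=t_e$. Then
$R/\fa=k[[\tau_e,s_i]]$, where $\tau_e$ is the class of $x_e$ and
$\tau_e^2=t_e$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Since $\Aut I$ acts simply transitively on frames, $R$ is a miniversal
deformation ring of $(Z,I)$. By \cite{CKV}, \S3, in any characteristic,
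\[ R\simeq\Lambda[[x_e,y_e,u_j]]/(x_ey_e-t_e). \]
Here $x_e,y_e$ are the parameters of the deformation of $I$ at $e$, and
$R/(\m_\Lambda,x_e,y_e)$ is the deformation ring of $L$. The completed stalk
of $I$ at $e$ is a sum $I_1\oplus I_2$ over the two branches, and $x_e,y_e$
are coordinates on the lines $\Ext^1(I_1,I_2)$ and $\Ext^1(I_2,I_1)$. We
number the branches according to the orientation.

The ring $R$ is regular, and $(x_e)$, $(y_e)$ are the prime factors of
$(t_e)$. So the connected group $T$ preserves each of them, and $\theta$
permutes them. In fact $\theta$ exchanges them, because duality is
contravariant and preserves the branches. Choose $x_e$ to be an eigenvector
and put $y_e=\theta x_e$. The weight of $x_e$ is the difference of the two
ends of $e$, and that of $y_e$ is the opposite. As $T$ acts trivially on
$H^1(\OO_{\widetilde Z})$, we can choose the $u_j$ invariant. This gives (i)
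and (ii).

Modulo $(\m_\Lambda,x_e,y_e)$, the involution $\theta$ is
$L\otimes M\mapsto L\otimes M^{-1}$. Its fixed scheme is finite, since
$\Pic^0\widetilde Z$ is semiabelian. Also $x_e^2\in\fa+\m_\Lambda R$. Hence
$R/(\fa+\m_\Lambda R)$ has finite length. The generators of $\fa$ in (ii),
together with the $3g-3$ coordinates of $\Lambda$, are $\dim R$ in number. So
they form a regular sequence, and (iii) follows.

If $\operatorname{char}k\neq2$, the unit $x_ey_e/t_e$ has a square root
invariant under $T$ and $\theta$, and we divide $x_e$ and $y_e$ by it.
Moreover $u_j-\theta u_j\equiv2u_j$ modulo $(\m_\Lambda,x_e,y_e)+\m_R^2$. This
gives (iv).
\end{proof}

\begin{Corollary}\label{flat}
In rank one, $\cQ\to\mg$ is finite and flat of degree $2^{2g}$. If
$\operatorname{char}k\ne2$, then $\cQ_k$ is normal.
\end{Corollary}
\begin{proof}
By \eqref{rings}, $\OO'$ is a direct summand of $R/\fa$, so it is finite and
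free over $\Lambda$. With Lemma~\ref{proper}, this shows that $\cQ\to\mg$ is
finite, and flat after base change to any $k$. The fiber over a smooth curve
is a torsor under the $2$-torsion of its Jacobian. So all fibers have length
$2^{2g}$. As $\mg$ is reduced, flatness over $\Z$ follows. Normality follows
from (iv).
\end{proof}

\noindent
{\bf \ref{def}.4. Prym and spin curves.}
Over $\C$, Corollary~\ref{flat} shows that $Q$ is the normalization of
$\overline M_g$ in the space of smooth curves with a square root of
$\omega^{\otimes l}$. The varieties $\prym$ and $\overline S_g$ are normal and
finite over $\overline M_g$, and smooth curves are dense in them (\cite{BCF},
\S1.3, and \cite{Cor}, \S5). So tensoring with $\omega^{\otimes t}$ identifies
$\prym$ with $Q$ for $l=2t$, and $\overline S_g$ with $Q$ for $l=2t+1$. The
chart in (iv) is then Cornalba's. The map $Q\to U$ becomes the morphism $f_t$
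of \cite{BCF}, respectively that of \cite{Fon}, since they agree on smooth
curves. In every characteristic we therefore call $Q$ the moduli space of Prym
curves if $l$ is even, and of spin curves if $l$ is odd.

\section{The embedding in the compactified Picard variety}\label{geo}
In this section the rank is one.

\begin{Theorem}\label{main}
For every $g\ge2$ and every $l$, the morphism $f\colon\cQ\to\cU$ is a closed
immersion over $\Z$, and its image is the fixed scheme $\cU^\iota$. In
particular, for any family of stable curves of genus $g$, the fixed scheme of
duality on the compactified Picard variety of degree $l(g-1)$ is finite and
flat of degree $2^{2g}$ over the base.
\end{Theorem}

\begin{Theorem}\label{coarse}
Let $g\ge2$, and let $k$ have characteristic $0$ or $p>2g$. Then $Q\to U$ is a
closed immersion. In particular, over $\C$, the morphisms
\[ f_t\colon\prym\to\overline P_{2t(g-1),g}
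\qquad\text{and}\qquad
\overline S_g\to\overline P_{(2t+1)(g-1),g} \]
are isomorphisms onto their images.
\end{Theorem}

\noindent Thus the image $\varPi_t$ of $f_t$ considered in \cite{BCF} is
normal and has finite quotient singularities. Note that the fixed scheme in
Theorem~\ref{main} is formed before dividing by the automorphisms of the
curve.

Both theorems rest on a combinatorial lemma. We keep the notation of 1.3. Call
$\nu\in\mathbb N^E$ \emph{eulerian} if all valencies become even when each
edge $e$ of $\Gamma$ is repeated $\nu_e$ times.

\begin{Lemma}\label{euler}
The map $\OO\to\OO'$ is surjective, and its kernel is generated by the
elements $\varphi-\theta\varphi$ with $\varphi\in\OO$.
\end{Lemma}
\begin{proof}
Put $R_1=R/(x_e-y_e)=k[[\tau_e,u_j,s_i]]$. The monomial $\tau^\nu$ is
$T[2]$-invariant exactly when $\nu$ is eulerian. The map $R^T\to R_1^{T[2]}$
sends $x^\lambda y^\mu$ to $\tau^{\lambda+\mu}$.

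A graph with even valencies is an edge-disjoint union of circuits. Given an
eulerian $\nu$, orient each of these circuits. Let $\lambda_e$ and $\mu_e$
count the copies of $e$ oriented forwards and backwards. Then
$\lambda+\mu=\nu$ and $\lambda-\mu$ is a cycle. So $R^T\to R_1^{T[2]}$ is
surjective.

Its kernel is generated by the differences
$x^\lambda y^\mu-x^{\lambda'}y^{\mu'}$ of invariant monomials with
$\lambda+\mu=\lambda'+\mu'$. For such a pair,
\[ z=\lambda-\lambda'=\tfrac12\bigl((\lambda-\mu)-(\lambda'-\mu')\bigr) \]
is a cycle. Let $z^+$ and $z^-$ be its positive and negative parts. The
invariant monomial $\varphi=x^{z^+}y^{z^-}$ divides $x^\lambda y^\mu$, and
\[ x^\lambda y^\mu-x^{\lambda'}y^{\mu'}
=\frac{x^\lambda y^\mu}{\varphi}\,(\varphi-\theta\varphi). \]

Finally, $R/\fa$ is the quotient of $R_1$ by the invariant elements
$u_j-\theta u_j$. Since $T[2]$ is linearly reductive, $\OO'$ is the quotient
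of $R_1^{T[2]}$ by the same elements, and $u_j\in\OO$. So $\OO\to\OO'$ is
surjective, with kernel generated by elements of the stated form. All elements
of that form lie in $\fa$, hence in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A point of $\cU_Z^\iota$ is a polystable sheaf $I$ isomorphic to $DI$. Any
isomorphism $I\to DI$ is symmetric, because it is so at the generic points of
$Z$. By Lemma~\ref{points}, $\cQ_Z\to\cU^\iota_Z$ is therefore bijective. The
involution $\iota$ acts on $\OO$ as $\theta$. So, by Lemma~\ref{euler}, the
finite morphism $\cQ_k\to\cU_k^\iota$ induces isomorphisms of completed local
rings. Hence it is an isomorphism for every $k$.

It follows that $\cU^\iota\to\mg$ is finite with fibers of length $2^{2g}$,
and so it is flat. A morphism between finite locally free schemes which is an
isomorphism on all fibers is an isomorphism.
\end{proof}

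Let $G\subset\Aut Z$ be the stabilizer of the isomorphism class of $I$. It
acts on $\Lambda$, $\OO$ and $\OO'$. By \cite{AV}, Lemma 2.2.3, the map of
completed local rings induced by $Q\to U$ is
\begin{equation}\label{inv}
\OO^G\longrightarrow\OO'^{\,G}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{coarse}]
The morphism $Q\to U$ is finite and injective, so we must show that
\eqref{inv} is surjective. If $|G|$ is invertible in $k$, this follows from
Lemma~\ref{euler} by averaging. If $Z$ is smooth, then $\OO'=\Lambda$ by
Proposition~\ref{local}(iv), and $\Lambda\to\OO$ is an equivariant section.

It remains to see that a singular $Z$ has no automorphism $\sigma$ of prime
order $p>2g$. There are at most $2g-2$ components, so $\sigma$ preserves each
of them. An orbit of $p$ nodes would give $g\ge p-1$, so $\sigma$ fixes every
node and, being of odd order, every branch. Thus $\sigma$ acts non-trivially
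on the normalization $C$ of some component and fixes its special points. By
stability, the genus $h$ of $C$ satisfies $1\le h\le g-1$. There is a wildly
ramified point, so the Hurwitz formula reads
\[ 2h=2ph'+(m-2)(p-1) \]
with $m\ge2$, where $h'$ is the genus of $C/\sigma$. Hence
$2h\ge p-1\ge2g$, a contradiction.
\end{proof}

\section{Orthogonal and symplectic sheaves}\label{rank}
We now work over $\C$, with arbitrary $n$ and $\varepsilon$.

\begin{Theorem}\label{higher}
For all $g\ge2$, $n\ge1$, $l\in\Z$ and $\varepsilon=\pm1$, the morphisms
\[ \cQ\longrightarrow\cU\qquad\text{and}\qquad
Q\longrightarrow\overline U_g(nl(g-1),n) \]
are closed immersions. As a set, the image is the closure of the locus of
semistable bundles on smooth curves which carry a non-degenerate
$\varepsilon$-symmetric form with values in $\omega^{\otimes l}$.
\end{Theorem}

On a smooth curve the stacks $\sU_Z$ and $\sQ_Z$ are smooth, and Serman
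reduces the statement to their tangent spaces by Luna's slice theorem. On a
nodal curve they are singular in general. We will see that the tangent spaces
suffice all the same.

Fix $Z$ and a polystable pair $(F,\beta)$. Write $F=\bigoplus F_i\otimes W_i$,
with the $F_i$ stable and pairwise non-isomorphic, and put
$\mathbf W=\bigoplus W_i$. The group $\mathbf G=\Aut F=\prod GL(W_i)$ acts on
the tangent space
\[ \mathbf V=\Ext^1(F,F)=\bigoplus_{i,j}\Ext^1(F_i,F_j)\otimes\Hom(W_i,W_j). \]
Define $\bar\imath$ by $DF_i\simeq F_{\bar\imath}$. By Schur's lemma, $\beta$
amounts to perfect pairings between $W_i$ and $W_{\bar\imath}$, symmetric or
alternating if $i=\bar\imath$. For $i\ne\bar\imath$ we regard the pairing as a
symmetric form on $W_i\oplus W_{\bar\imath}$. Let $*$ be the adjoint on
$\End\mathbf W$ for the resulting form. On $\End F$ it is the adjoint with
respect to $\beta$. So
\[ \mathbf H=\Aut(F,\beta)=\{\gamma\in\mathbf G\mid\gamma^*\gamma=1\} \]
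is a product of orthogonal, symplectic and general linear groups. Dualizing
first order deformations gives a linear involution $\theta$ of $\mathbf V$,
with $\theta(\gamma v)=(\gamma^*)^{-1}\theta(v)$.

\begin{Lemma}\label{traces}
The restriction $\C[\mathbf V]^{\mathbf G}\to\C[\mathbf V^\theta]^{\mathbf H}$
is surjective.
\end{Lemma}
\begin{proof}
Let $\mathcal A$ be the space of $\mathbf G$-equivariant linear maps
$\mathbf V\to\End\mathbf W$. The first fundamental theorem for $\mathbf H$
(\cite{Ser}, Theorem 2.3.3) says that $\C[\mathbf V]^{\mathbf H}$ is generated
by traces of products of the matrices $\alpha(v)$ and $\alpha(v)^*$, with
$\alpha\in\mathcal A$. As $\mathbf H$ is reductive, their restrictions
generate $\C[\mathbf V^\theta]^{\mathbf H}$.

For $\alpha\in\mathcal A$ put $\alpha'(v)=\alpha(\theta v)^*$. Then
\[ \alpha'(\gamma v)=\bigl((\gamma^*)^{-1}\alpha(\theta v)\gamma^*\bigr)^*
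=\gamma\,\alpha'(v)\gamma^{-1}, \]
so $\alpha'\in\mathcal A$. On $\mathbf V^\theta$ we can replace every factor
$\alpha(v)^*$ by $\alpha'(v)$. The resulting trace is $\mathbf G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $\mathbf V'$ be the space of first order deformations of $(F,\beta)$ on
$Z$. It maps to $\mathbf V^\theta$, and this map is injective. Indeed, over
$\C[\delta]/(\delta^2)$ a form on the trivial deformation is
$\beta(1+\delta u)$ with $u$ self-adjoint, and $1+\delta u/2$ identifies it
with $\beta$. By Lemma~\ref{traces} and the reductivity of $\mathbf H$, the
map $\C[\mathbf V]^{\mathbf G}\to\C[\mathbf V']^{\mathbf H}$ is surjective.

Let $\m$ and $\mathfrak n$ be the ideals of $F$ in $\sU_Z$ and of $(F,\beta)$
in $\sQ_Z$. Then $\m/\m^2$ and $\mathfrak n/\mathfrak n^2$ are dual to
$\mathbf V$ and $\mathbf V'$. For every $j$ the composition
\[ \C[\mathbf V]_j^{\mathbf G}\longrightarrow\C[\mathbf V']_j^{\mathbf H}
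\longrightarrow(\mathfrak n^j/\mathfrak n^{j+1})^{\mathbf H} \]
is surjective, and it factors through $(\m^j/\m^{j+1})^{\mathbf G}$. By (c)
and the exactness of invariants, the completed local rings of $\cU_Z$ and
$\cQ_Z$ are complete for filtrations with graded pieces
$(\m^j/\m^{j+1})^{\mathbf G}$ and
$(\mathfrak n^j/\mathfrak n^{j+1})^{\mathbf H}$. So the first ring surjects
onto the second.

Together with Lemmas~\ref{points} and~\ref{proper}, this shows that the finite
morphism $f$ is a closed immersion on every fiber over $\mg$. By Nakayama's
lemma it is a closed immersion. Averaging over the finite stabilizers gives
the same for $Q\to U$.

For the last assertion we must smooth a given $(Z,F,\beta)$; compare
\cite{Fal}. At a node with completed local ring $B=\C[[X,Y]]/(XY)$ we have
$F\simeq B^c\oplus\C[[X]]^d\oplus\C[[Y]]^d$. The form is non-degenerate on the
free summand, which we split off. In suitable bases it is constant on that
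summand, and equal to $X\beta_0\oplus Y\beta_0$ on the complement, with
$\beta_0$ constant and non-degenerate. Let $\mu_2$ act by signs on
$B'=\C[[z,w]]/(zw)$, with $X=z^2$ and $Y=w^2$. Then $(F,\beta)$ is locally the
invariant part of $B'^c\oplus(B'^d\otimes\mathrm{sign})$ with a constant
non-degenerate form.

Thus $(F,\beta)$ is the direct image of a vector bundle with a non-degenerate
form on the twisted curve \cite{AV} having stabilizer $\mu_2$ at every node of
$Z$. Choose a one-parameter smoothing of the twisted curve. The bundle and its
form extend, because the obstructions lie in an $H^2$. The direct image is a
flat deformation of $(F,\beta)$, and semistability and non-degeneracy are open
conditions.
\end{proof}

\section{Small characteristic}\label{wild}
We return to rank one. The difficulty caused by automorphisms of order $p$ in
the local study of $\overline P_{d,g}$ was pointed out in \cite{CKV}. For our
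problem they are an actual obstruction.

\begin{Theorem}\label{fail}
Let $k$ have characteristic $p>0$. The morphism $Q\to U$ is not a closed
immersion if $3\le p\le g-2$. If $l$ is even, it is not a closed immersion for
$p=2$ and any $g\ge2$.
\end{Theorem}

\noindent So $0$ is the only characteristic in which the coarse space of Prym
curves embeds for all genera. To prove the theorem we exhibit points where
\eqref{inv} is not surjective. Until the last two paragraphs, $p=2h+1$ is odd.

\begin{Example}[a curve with four rational components]
Take copies $v,v',w,w'$ of $\mathbb P^1$, and form the following oriented
nodes:
\begin{enumerate}[$\bullet$]
\item $a$, from a point of $w$ to $\infty\in v$;
\item $b_i$ for $i\in\Fp$, from $i\in v$ to $i\in v'$;
\item $a'$, from $\infty\in v'$ to a point of $w'$;
\item $e_1,e_2,e_3$, from $w'$ to $w$;
\item $g-p-2$ nodes joining $w$ to itself.
\end{enumerate}
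Choose the special points of $w$ and $w'$ in general position. We get a stable
curve $Z$ of genus $g$. Every automorphism preserves each component and is the
identity on $w$ and $w'$. So $\Aut Z$ is the group of maps $z\mapsto cz+d$
with coefficients in $\Fp$, acting simultaneously on $v$ and $v'$. Let
$S\simeq\Z/p$ be the subgroup of translations.

Each component has an even number of special points. So on the normalization
of $Z$ there is a square root $L$ of the pull-back of $\omega_Z^{\otimes l}$
twisted down by all the special points. Its direct image $I$ is self-dual. It
is polystable, since its four summands are stable of slope $(l-1)/2$. For this
sheaf $\Gamma$ is the dual graph of $Z$, there are no coordinates $u_j$, and
$G=\Aut Z$.
\end{Example}

We use the coordinates of Proposition~\ref{local}(iv). Then
\begin{equation}\label{sum}
\OO'=\bigoplus_\Sigma\Lambda\tau^\Sigma,
\end{equation}
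where $\Sigma$ runs over the eulerian subsets of $E$. For $\gamma\in G$ and
$\nu$ eulerian we have $\gamma(\Lambda\tau^\nu)=\Lambda\tau^{\gamma\nu}$. This
is seen by squaring, since $\OO'$ is a domain and the units of $\Lambda$ are
squares.

An element $\gamma\in G$ lifts to an automorphism of $(Z,I)$. Hence it lifts,
not uniquely, to an automorphism of the miniversal ring $R$ compatible with
its action on $\Lambda$ and on $\OO$. The lift permutes the prime factors of
the $t_e$. Since $\gamma$ preserves the orientation, the action on the tangent
space shows that it sends $(x_e)$ to $(x_{\gamma e})$ and $(y_e)$ to
$(y_{\gamma e})$. So $G$ permutes the monomials of $\OO$ up to units.

Put $\Sigma_0=\{a,a',e_1\}\cup\{b_i\mid i\in\Fp\}$, and define the
$G$-invariant eulerian exponent $\kappa$ by
\[ \tau^\kappa=(t_at_{a'})^h\,\tau^{\Sigma_0}
=\tau_a^p\,\tau_{a'}^p\,\tau_{e_1}\prod_i\tau_{b_i}. \]
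We will twice use the following remark. If $S$ acts on a local ring $B$, free
$B$-modules of rank one with a compatible action are classified by
$H^1(S,B^*)$. This group is killed by $p$, so such a module is determined by
its tensor square.

\begin{Lemma}\label{generator}
The module $\Lambda\tau^\kappa$ has a $G$-invariant generator $\varphi$.
\end{Lemma}
\begin{proof}
The Jacobian of the universal deformation of $Z$ has totally toric reduction.
So it has a canonical multiplicative period pairing $q$ on $H_1(\Gamma,\Z)$,
with values in the fraction field of $\Lambda$. Moreover $q(z,z')$ is a unit
times $\prod_et_e^{z_ez'_e}$ (\cite{FC}, Chapter III, \S\S7--8). The cycles
$e_1-e_2$ and $e_1-e_3$ are fixed by $S$. Hence $q(e_1-e_2,e_1-e_3)$ is an
$S$-invariant generator of $(t_{e_1})$. Multiplying it by the norm under $S$
of $t_at_{a'}t_{b_0}$, we get an invariant generator of $\Lambda t^\kappa$. By
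the remark, $\Lambda\tau^\kappa$ has an $S$-invariant generator.

Its average over $G/S$ is again a generator, provided that $G$ acts trivially
on $\Lambda\tau^\kappa\otimes_\Lambda k$. As $G$ is the identity on $w$ and
$w'$, it acts trivially on $\Lambda t_{e_1}\otimes_\Lambda k$. Also
$t_{e_1}^h\tau^\kappa$ is the image of the monomial
\[ (x_ax_{a'}x_{e_1})^p\prod_ix_{b_i}\in\OO. \]
So it is enough to show that $G$ fixes the initial form of this monomial.

For a node $e$ oriented from $P$ to $P'$, the coordinate $x_e$ is dual to
$\Ext^1(I_1,I_2)=L_P^{-1}\otimes L_{P'}\otimes\Theta_{P'}$, where $\Theta$
denotes the tangent bundle. Lift $\gamma\in G$ to $L$ by the identity on $w$
and $w'$, and in the same way on $v$ and $v'$. In our monomial, the fibers of
$L$ on $v$ cancel those on $v'$. What is left is
$\Theta_\infty^{\otimes p}\otimes\bigotimes_i\Theta_i$, on which
$z\mapsto cz+d$ acts by $c^{-p}c^p=1$.
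\end{proof}

Call an $S$-module \emph{acyclic} if its Tate cohomology vanishes. Recall that
$\widehat H^0$ is the group of invariants modulo traces, and that induced
modules are acyclic. Put $A=\Lambda/(t_e\mid e\in E)$, and
\[ A_{ij}=\Lambda\,t_a^it_{a'}^j\tau^{\Sigma_0}\otimes_\Lambda A
\qquad(0\le i,j\le h). \]

\begin{Lemma}\label{acyclic}
If $(i,j)\ne(h,h)$, then $A_{ij}$ is acyclic.
\end{Lemma}
\begin{proof}
The ring $A$ is the completed local ring, at a fixed point, of the affine
variety $M_{0,p+1}\times M_{0,p+1}\times M'$, where $M'$ parametrizes the
special points of $w$ and $w'$. The group $S$ permutes $p$ markings cyclically
on the first two factors and acts trivially on $M'$. Let $\psi,\psi'$ be the
cotangent lines at $\infty$ on the first two factors.

The conormal module $\Lambda t_e\otimes A$ is the product of the cotangent
lines at the two branches of $e$. The branches on $w$ and $w'$ contribute
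trivially to $H^1(S,A^*)$. So does the product over the $b_i$, which is a
norm. By the remark, $A_{ij}$ is the completion of
$\psi^m\otimes\psi'^{m'}$, where $2m\equiv2i+1$ and $2m'\equiv2j+1$ modulo
$p$. By symmetry we may assume $i<h$. Then $m\not\equiv0,1\pmod p$.

Let $z_r$, $r\in\Fp$, be the positions of the finite marked points, and let
$K$ be the span of their differences. Then $M_{0,p+1}$ is the open subset of
$\operatorname{Proj}\Sym K$ where $\Delta=\prod_{r\ne r'}(z_r-z_{r'})$ does
not vanish. The sections $(z_r-z_{r'})\,d(1/z)$ identify $\psi$ with
$\OO(1)$, as in \cite{Kap}. Since $\Delta$ is invariant of degree $p(p-1)$,
the module of sections of $\psi^m$ is a direct limit of modules $\Sym^dK$ with
$d\equiv m\pmod p$.

The module $K$ is indecomposable of dimension $p-1$, so it is isomorphic to
the quotient of $k[S]$ by its invariant line. As in \cite{AF}, we get
\[ 0\to\Sym^{d-1}k[S]\to\Sym^dk[S]\to\Sym^dK\to0. \]
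For $d\not\equiv0,1$, the group $S$ permutes freely the monomials in the first
two terms. Hence $\Sym^dK\otimes_kN$ is acyclic for every $k[S]$-module $N$.
So the module of sections of $\psi^m\otimes\psi'^{m'}$ on the product is
acyclic. Completion at a fixed point is a flat base change over the ring of
invariants, and it preserves acyclicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $p$ be odd. Suppose that the function $\varphi$ of Lemma~\ref{generator}
lifts to an $S$-invariant element $\widetilde\varphi\in\OO$. Let
$\overline\OO$ be the quotient of $\OO$ by the monomials $x^\lambda y^\mu$
with $\lambda+\mu\not\le\kappa$, for the componentwise order. Let
$\overline\OO{}'$ be the quotient of $\OO'$ by the $\tau^\nu$ with
$\nu\not\le\kappa$. Both ideals are $S$-stable, and we have an equivariant map
$\overline\OO\to\overline\OO{}'$.

Consider a monomial $x^\lambda y^\mu$ which survives in $\overline\OO$ and
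whose exponents are fixed by $S$. The cycle $z=\lambda-\mu$ takes one value on
all the $b_i$, so $z_{e_1}+z_{e_2}+z_{e_3}=p\,z_{b_0}$. But $|z_{e_1}|\le1$
and $z_{e_2}=z_{e_3}=0$. It follows that $z=0$, and the monomial is
$t_a^it_{a'}^j$ with $i,j\le h$. These monomials span the image
$\overline\Lambda$ of $\Lambda$ over $k[[s_i]]$.

Therefore the filtration of $\overline\OO/\overline\Lambda$ by the degree in
$x$ and $y$ has induced graded pieces, and this module is acyclic. So
$\widehat H^0(\overline\Lambda)\to\widehat H^0(\overline\OO)$ is surjective.
That is, in $\overline\OO$ the function $\widetilde\varphi$ is the sum of an
element of $\overline\Lambda$ and a trace. Map this equality to
$\overline\OO{}'$, and project by \eqref{sum} to the image $N_0$ of
$\Lambda\tau^{\Sigma_0}$. We find that $\varphi$ is a trace in $N_0$.

The submodule of $N_0$ generated by $\varphi$ is isomorphic to $A$, with
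$\varphi$ corresponding to $1$. The quotient is filtered by the $A_{ij}$ with
$(i,j)\ne(h,h)$. By Lemma~\ref{acyclic},
$\widehat H^0(A)\to\widehat H^0(N_0)$ is an isomorphism. So $1$ is a trace in
$A$. This is impossible, because traces vanish in the residue field.

Now let $p=2$ and let $l$ be even. Let $Z$ be the union of a nodal cubic and
an irreducible rational curve with $g-1$ nodes, meeting at one point. Take
$I=\omega_Z^{\otimes l/2}$, and let $H$ be the first homology group of the
dual graph of $Z$. By the rigidity of tori, $\OO$ is equivariantly the
completion of the group algebra $\Lambda[H]$ at the identity. By
Theorem~\ref{main}, $\OO'=\Lambda[H/2H]$. The sum of the $g$ loops defines a
$G$-invariant element of $H/2H$, hence an invariant character
$\varphi\in\OO'$.

Restrict to the closed fiber, and then to the subtorus $\Gm$ belonging to the
cubic, with coordinate $u$. The function $\varphi$ becomes the class of $u$ in
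$k[[u-1]]/(u-1)^2$. The involution of the cubic fixing the point of attachment
lies in $G$ and acts by $u\mapsto u^{-1}$. An invariant lift of $\varphi$
would give an invariant uniformizer of $k[[u-1]]$. Then the involution would
act trivially on this ring, which is absurd.
\end{proof}

\end{document}
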